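\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\dist}{d}

\title{Surface groups and the fundamental group at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a one-ended, finitely presented group which is not simply connected at infinity. We show that either $G$ is a virtual surface group, or its fundamental group at infinity is large in the following senses. It is not pro-monomorphic. It is not solvable, provided $G$ has type $F_3$. If $G$ is semistable, it maps onto every finite power of some simple group.

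The first statement removes the hypothesis of an element of infinite order from a theorem of Geoghegan and Guilbault, and holds for all simply connected, locally finite, quasi-transitive complexes. The proofs show that a non-abelian winding number forces every quasi-geodesic to bisect the space, and then apply a theorem of MacManus.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hopf and Freudenthal, a finitely generated group has at most two ends or infinitely many, and it has two exactly when it is virtually infinite cyclic. One dimension higher, the exceptional role passes to the surface groups. They are, up to finite index, the groups quasi-isometric to complete Riemannian planes \cite{Mess,Tukia,Gabai,CJ}. Papasoglu \cite{Papasoglu} recognised them among finitely presented groups by their separating quasi-lines. MacManus \cite{MacManus} recently showed that a locally finite, quasi-transitive graph which is uniformly bisected by all of its quasi-geodesics is quasi-isometric to the Euclidean or hyperbolic plane.

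A second family of characterisations uses loops near infinity. Their homology is well understood. Farrell \cite{Farrell} proved that $H^2(G;\F_2G)$ has dimension $0$, $1$ or $\infty$ when $G$ is finitely presented, and Bowditch \cite{Bowditch} proved that the middle case occurs only for virtual surface groups. Margolis \cite{Margolis} has extended the trichotomy to higher degrees and weaker finiteness hypotheses. Much less is known about the homotopy of these loops; see \cite{Mihalik} for a survey. In this paper we use the theorem of MacManus to prove non-abelian versions of the Farrell--Bowditch theorem.

\begin{definition}\label{def:infinity}
Let $Y$ be a one-ended, simply connected, locally finite simplicial complex. Exhaust its vertices by finite sets $C_1\subset C_2\subset\cdots$ such that the subcomplex $Y_i$ spanned by the vertices outside $C_i$ is connected. Join base points along a proper ray, and for $j\geq i$ let $\Gamma_{ij}$ be the image of $\pi_1(Y_j)$ in $\pi_1(Y_i)$.
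\begin{enumerate}
\item $Y$ is \emph{simply connected at infinity} if, for every $i$, some $\Gamma_{ij}$ is trivial.
\item $Y$ is \emph{semistable} if, for every $i$, the sequence $(\Gamma_{ij})_j$ is eventually constant.
\item $Y$ is \emph{pro-monomorphic} if there is $i$ with the following property. For each $j\geq i$ there is $k\geq j$ such that every loop in $Y_k$ which is null-homotopic in $Y_i$ is null-homotopic in $Y_j$.
\item $Y$ is \emph{solvable at infinity} if there is $d$ such that, for every $i$, some $\Gamma_{ij}$ is solvable of derived length at most $d$.
\item A group $Q$ is a \emph{quotient at infinity} of $Y$ if, for some $i$, there is a homomorphism $\pi_1(Y_i)\to Q$ which maps every $\Gamma_{ij}$ onto $Q$.
\end{enumerate}
\end{definition}

These terms are applied to a one-ended, finitely presented group $G$ through the universal cover of a finite complex with fundamental group $G$. They do not depend on the choices made \cite[Ch.~16]{Geoghegan}. The plane is pro-monomorphic and solvable at infinity. Neither condition implies semistability for general complexes: the Whitehead manifold satisfies the first, and an end modelled on a solenoid satisfies both.

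Bowditch \cite{Bowditch} showed that a group which is both semistable and pro-monomorphic is simply connected at infinity or a virtual surface group. Building on work of Wright \cite{Wright}, Geoghegan and Guilbault replaced semistability by an algebraic hypothesis.

\begin{theorem*}[{\cite[Thm.~1.4]{GG}}]
Let $G$ be a one-ended, finitely presented, pro-monomorphic group containing an element of infinite order. Then $G$ is simply connected at infinity or a virtual surface group.
\end{theorem*}

A recent preprint \cite{OpenAI} constructs an infinite, finitely presented, periodic group, so the extra hypothesis excludes actual examples. Our first theorem removes it, and does not need a discrete group of symmetries.

\begin{alphtheorem}\label{thm:A}
Let $Y$ be a one-ended, simply connected, locally finite, quasi-transitive simplicial complex. If $Y$ is pro-monomorphic, then either $Y$ is simply connected at infinity or its $1$-skeleton is quasi-isometric to the Euclidean or hyperbolic plane.

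In particular, a one-ended, finitely presented, pro-monomorphic group is simply connected at infinity or a virtual surface group.
\end{alphtheorem}

Bowditch also characterised virtual surface groups as the semistable groups whose fundamental group at infinity is $\Z$. For groups of type $F_3$, we replace $\Z$ by any non-trivial solvable behaviour and drop semistability.

\begin{alphtheorem}\label{thm:B}
Let $G$ be a one-ended group of type $F_3$ which is solvable at infinity. Then $G$ is simply connected at infinity or a virtual surface group.
\end{alphtheorem}

The last theorem corresponds to the case of infinitely many ends. We write $\UT_n(F)$ for the group of upper unitriangular $n\times n$ matrices over a field $F$. Every finite $p$-group embeds in some $\UT_n(\F_p)$.

\begin{alphtheorem}\label{thm:C}
Let $G$ be a one-ended, finitely presented group which is neither simply connected at infinity nor a virtual surface group.
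\begin{enumerate}
\item If $G$ is semistable, then there is a simple group $S$, possibly cyclic of prime order, such that $S^k$ is a quotient at infinity of $G$ for every $k$.
\item If $G$ has type $F_3$ and $H^2(G;\F_pG)\neq0$, then $\UT_n(\F_p)$ is a quotient at infinity of $G$ for every $n$.
\end{enumerate}
\end{alphtheorem}

To our knowledge Theorems~\ref{thm:B} and~\ref{thm:C} are new even for torsion-free groups. Our results fall short in two respects. They restrict what a counterexample to the semistability conjecture could look like, but do not settle that conjecture. They also need finite presentability, which the theorem of MacManus does not.

\subsection*{Outline}

In \S\ref{sec:winding} we define a \emph{winding system}. This records whether a loop encircles a distant vertex, using holonomy in an arbitrary group. It is a non-abelian relative of Bowditch's winding numbers. Its basic property is the \emph{escape lemma}, a form of Wright's ratchet argument: a loop cannot encircle a vertex which can be joined to infinity far from the loop.

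Geoghegan and Guilbault apply the ratchet along the orbit of an element of infinite order. We apply it along an arbitrary quasi-geodesic. In \S\ref{sec:arches} we show that this produces two sides of the quasi-geodesic, and in \S\ref{sec:bisect} we show that a third side would give an escape route from every encircling loop. The theorem of MacManus then applies.

In \S\ref{sec:translates} we turn this around. In a group which is not a virtual surface group, the translates of one holonomy must carry infinitely much independent information, and we assemble them into large quotients at infinity. The three theorems are deduced in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
Throughout, $Y$ is a one-ended, simply connected, locally finite simplicial complex whose automorphism group has finitely many orbits of vertices. Its $1$-skeleton is $X$, with path metric $\dist$.
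\end{convention}

Paths and loops are edge paths. For a set $A$ of vertices, $N_r(A)$ is the set of vertices at distance at most $r$ from $A$, and $B_r(x)=N_r(\{x\})$. We identify a set of vertices with the subcomplex it spans, and write $Y\setminus A$ or $X\setminus A$ for the subcomplex or subgraph spanned by the remaining vertices.

Balls are finite and fall into finitely many orbits. Hence for each $r$ there is $r^*\geq r$ such that, for every $x$, every loop in $B_r(x)$ is null-homotopic in $B_{r^*}(x)$.

A \emph{$(\lambda,c)$-quasi-geodesic} is a bi-infinite path $\rho$ with $\dist(\rho(a),\rho(b))\geq|a-b|/\lambda-c$ for all $a,b\in\Z$, where $\lambda\geq1$ and $c\geq0$. A connected subgraph is \emph{narrow} if, with the metric of $X$, it is quasi-isometric to a subset of $\R$. Otherwise it is \emph{wide}.

\begin{theorem}[{\cite[Thm.~A]{MacManus}}]\label{thm:macmanus}
Let $X$ be an infinite, connected, locally finite, quasi-transitive graph. Suppose there is $\sigma>0$ such that $X\setminus N_\sigma(\rho)$ has exactly two wide components for every quasi-geodesic $\rho$. Then $X$ is quasi-isometric to the Euclidean or hyperbolic plane.
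\end{theorem}

In \cite{MacManus} the neighbourhood is removed from the geometric realisation. This changes the components only by pieces of edges, and does not affect the hypothesis. We also use that a finitely generated group quasi-isometric to one of these planes is a virtual surface group \cite{Gromov,Tukia,Gabai,CJ}.

The next two lemmata are standard. For the first, compare \cite{Timar}.

\begin{lemma}\label{lem:boundary}
Let $V$ be a set of vertices such that both $V$ and $X\setminus V$ are connected, and let $\delta V$ be the set of edges between them. Then any two edges of $\delta V$ are joined by a sequence of edges of $\delta V$ in which consecutive terms lie in a common triangle.
\end{lemma}

\begin{proof}
Let $E\subset\delta V$ be a class of the equivalence relation defined by such sequences. Each triangle has zero or two edges in $\delta V$, and so has zero or two in $E$. Since $Y$ is simply connected, every loop crosses $E$ an even number of times. Suppose that $e\in E$ and $e'\in\delta V\setminus E$. Then $e$ and $e'$, together with a path in $V$ and a path in $X\setminus V$, form a loop crossing $E$ once, a contradiction.
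\end{proof}

\begin{lemma}\label{lem:normal}
Each group $\pi_1(Y_i)$ is the normal closure of a finite subset.
\end{lemma}

\begin{proof}
Let $K$ be a finite connected subcomplex containing every simplex which meets $C_i$. Then $Y/K=Y_i/(K\cap Y_i)$ is simply connected. By van Kampen's theorem, its fundamental group maps onto the quotient of $\pi_1(Y_i)$ obtained by killing all loops in the finite complex $K\cap Y_i$.
\end{proof}

A \emph{connection} with values in a group $\Pi$ is a map $\alpha$ from oriented edges to $\Pi$ which sends opposite orientations to inverse elements. The \emph{holonomy} $\alpha(p)$ of a path $p$ is the ordered product of the values on its edges. We call $\alpha$ \emph{flat} on a subcomplex if the boundary of each triangle of that subcomplex has trivial holonomy. Loops which are null-homotopic in the subcomplex then have trivial holonomy.

Every homomorphism from the fundamental group of a connected subcomplex to $\Pi$ is the holonomy of a connection which is flat there; choose a spanning tree. If all loops in a subgraph have trivial holonomy, then there is a $\Pi$-valued function $\varphi$ on its vertices with $\alpha(uv)=\varphi(u)^{-1}\varphi(v)$ for each of its edges. We call $\varphi$ a \emph{potential}.

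\section{Winding systems}\label{sec:winding}

\begin{definition}[Winding system]
A \emph{winding system} consists of an integer $s\geq1$ and a connection $\alpha_x$ for each vertex $x$, with values in any group, such that the following hold.
\begin{enumerate}
\item[(W1)] Each $\alpha_x$ is flat on $Y\setminus B_s(x)$.
\item[(W2)] If $x$ and $y$ are adjacent and the loop $\gamma$ avoids $B_s(x)\cup B_s(y)$, then $\alpha_x(\gamma)=1$ if and only if $\alpha_y(\gamma)=1$.
\item[(W3)] For every $R$ there is $L$ such that, for every $x$, some loop $\gamma$ in $B_L(x)\setminus B_R(x)$ has $\alpha_x(\gamma)\neq1$.
\end{enumerate}
A loop $\gamma$ \emph{encircles} $x$ if it avoids $B_s(x)$ and $\alpha_x(\gamma)\neq1$.
\end{definition}

\begin{convention}
Until the end of \S\ref{sec:bisect}, we fix a winding system on $Y$ and a $(\lambda,c)$-quasi-geodesic $\rho$.
\end{convention}

\begin{lemma}[The escape lemma]\label{lem:escape}
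Let $\gamma$ be a loop in $B_L(x)$. Suppose that a path avoiding $N_s(\gamma)$ joins $x$ to a vertex $z$ with $\dist(x,z)>L^*+s$. Then $\alpha_x(\gamma)=1$.
\end{lemma}

\begin{proof}
The loop $\gamma$ is null-homotopic in $B_{L^*}(x)$, which is disjoint from $B_s(z)$. Thus $\alpha_z(\gamma)=1$ by (W1). Now apply (W2) to each edge of the path.
\end{proof}

Write $h(v)=\dist(v,\rho)$. A \emph{normal} from $v$ is a path of length $h(v)$ from $v$ to some $\rho(a)$, and we call $a$ its \emph{foot}. The function $h$ drops by one along each edge of a normal. For $r\geq s$, an \emph{$r$-component} is a component of $X\setminus N_r(\rho)$. Each $r$-component lies in a unique $s$-component.

For $t\in\Z$, let $\rho_t^-=\rho(-\infty,t]$ and $\rho_t^+=\rho[t,\infty)$. By the escape lemma, $\alpha_{\rho(t)}$ has trivial holonomy on every loop avoiding $N_s(\rho_t^+)$, since $\rho_t^+$ is itself an escape route. So it has a potential $\varphi^+$ on $X\setminus N_s(\rho_t^+)$. Likewise it has a potential $\varphi^-$ on $X\setminus N_s(\rho_t^-)$. Fix these for each $t$, and define the \emph{label} of a vertex $v\notin N_s(\rho)$ to be
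$$
f_t(v)=\varphi^+(v)\varphi^-(v)^{-1}.
$$

\begin{lemma}\label{lem:label}
The function $f_t$ is constant on each $s$-component. Moreover, let $\gamma=\gamma_1\cdots\gamma_{2k}$ be a loop such that $\gamma_i$ avoids $N_s(\rho_t^-)$ for odd $i$ and avoids $N_s(\rho_t^+)$ for even $i$. Let $v_i$ be the terminal vertex of $\gamma_i$. Then $\alpha_{\rho(t)}(\gamma)$ is conjugate to
$$
f_t(v_1)^{-1}f_t(v_2)\cdots f_t(v_{2k-1})^{-1}f_t(v_{2k}).
$$
\end{lemma}

\begin{proof}
Along an edge of $X\setminus N_s(\rho)$, both potentials are multiplied on the right by the same element. This gives the first assertion. For the second, put $v_0=v_{2k}$. The holonomy of $\gamma_i$ is $\varphi^-(v_{i-1})^{-1}\varphi^-(v_i)$ for odd $i$, and $\varphi^+(v_{i-1})^{-1}\varphi^+(v_i)$ for even $i$. The product of these is the displayed element conjugated by $\varphi^-(v_0)$.
\end{proof}

\section{Arches}\label{sec:arches}

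In this section we find the two sides of $\rho$.

\begin{definition}[Arch]
Let $r\geq s$ and $M\geq1$. An \emph{$(r,M)$-arch over $t$} is a path which avoids $N_r(\rho)\cup B_M(\rho(t))$, starts at distance $r+1$ from some $\rho(a)$ with $a\leq t-M$, and ends at distance $r+1$ from some $\rho(b)$ with $b\geq t+M$.
\end{definition}

An arch lies in one $s$-component, so it has a well-defined label. The geodesics from its ends to $\rho(a)$ and $\rho(b)$ are normals.

\begin{lemma}[The arch lemma]\label{lem:arch}
For all $r\geq s$ and $M\geq1$ there is $L$ such that, for every $t$, the ball $B_L(\rho(t))$ contains two $(r,M)$-arches over $t$ on which $f_t$ takes different values.
\end{lemma}

\begin{proof}
Write $x=\rho(t)$. Since $\rho$ is a quasi-geodesic, there is $R\geq\max\{M,s\}$, independent of $t$, such that the following hold for every vertex $v\notin B_R(x)$.
\begin{enumerate}
\item If $\dist(v,\rho(a))\leq r+1$, then $|a-t|\geq M$.
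\item The vertex $v$ does not lie in both $N_{r+1}(\rho_t^-)$ and $N_{r+1}(\rho_t^+)$.
\end{enumerate}
Let $L$ and $\gamma\subset B_L(x)\setminus B_R(x)$ be given by (W3). Call a vertex of $\gamma$ \emph{negative} if it lies in $N_r(\rho_t^-)$ and \emph{positive} if it lies in $N_r(\rho_t^+)$. By (2), no vertex has both signs, and vertices of opposite signs are not adjacent. Both signs occur, since otherwise $\gamma$ would lie in the domain of one potential and have trivial holonomy.

Consider the maximal unsigned subpaths of $\gamma$ whose two neighbouring vertices have opposite signs. By (1), each of these, suitably oriented, is an $(r,M)$-arch over $t$. Cut $\gamma$ at one vertex of each. The resulting pieces alternately contain no negative vertex and no positive vertex, so Lemma~\ref{lem:label} applies. If all of the arches had the same label, it would give $\alpha_x(\gamma)=1$.
\end{proof}

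\begin{lemma}\label{lem:sides}
For every $r\geq s$ there are a constant $K$ and two $r$-components $V_1,V_2$, lying in different $s$-components, with the following property. For $i=1,2$ and every $t\in\Z$, some vertex $v\in V_i$ with $h(v)=r+1$ has a normal whose foot is within $K$ of $t$.
\end{lemma}

\begin{proof}
Put $K=\lambda(2r+3+c)$, and let $V$ be an $r$-component containing an $(r,M)$-arch over $0$. The complement of $V$ is connected, since $N_r(\rho)$ is connected and is adjacent to every other $r$-component. Each edge of $\delta V$ has an endpoint in $V$, at which $h=r+1$.

By Lemma~\ref{lem:boundary}, the two ends of the arch are therefore joined by a sequence of vertices of $V$ with $h=r+1$, in which consecutive terms are equal or adjacent. Feet of normals from consecutive terms differ by at most $K$. Hence every $t\in[-M,M]$ is within $K$ of one of these feet.

In particular, $V$ meets the finite ball $B_{K+r+1}(\rho(0))$. So only finitely many $r$-components contain arches over $0$. Apply Lemma~\ref{lem:arch} with $M\to\infty$. Some pair of $r$-components $V_1,V_2$, with different values of $f_0$, contains $(r,M)$-arches over $0$ for arbitrarily large $M$. They lie in different $s$-components by Lemma~\ref{lem:label}, and the previous paragraph gives the stated property.
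\end{proof}

\section{Bisection}\label{sec:bisect}

Apply Lemma~\ref{lem:sides} with $r=2s$, and fix the resulting $K$, $V_1$ and $V_2$. Both $V_i$ are infinite. Let $U_i$ be the $s$-component containing $V_i$.

\begin{lemma}[No third side]\label{lem:third}
There is $D$ such that every vertex $z$ with $h(z)\geq D$ lies in $U_1\cup U_2$.
\end{lemma}

\begin{proof}
Fix $M>\lambda(K+4s+2+c)$, and let $L$ be given by Lemma~\ref{lem:arch} for $r=s$ and this $M$. Choose an integer $L_1\geq\lambda(L+s+1+c)+s+1$, and put $D=L_1^*+s+1$.

Suppose that $h(z)\geq D$ and that $z$ lies in an $s$-component $U\neq U_1,U_2$. Let $t$ be the foot of a normal from $z$, and write $x=\rho(t)$. We construct a loop which encircles $x$, and then an escape route from it.

Let $p,p'\subset B_L(x)$ be $(s,M)$-arches over $t$ with different labels, lying in $s$-components $W,W'$. Join their terminal vertices by a path $q^+$ consisting of two normals and a segment of $\rho[t+M,\infty)$. Join their initial vertices by a path $q^-$ consisting of two normals and a segment of $\rho(-\infty,t-M]$. Let $\gamma$ be the loop formed by $p$, $q^+$, $p'$ and $q^-$.

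The four feet differ from $t$ by at most $\lambda(L+s+1+c)$, so $\gamma\subset B_{L_1}(x)$. The choice of $M$ gives
$$
\dist(q^+,\rho_t^-),\ \dist(q^-,\rho_t^+)\ \geq\ M/\lambda-c-(s+1)\ >\ K+3s+1.
$$
Thus Lemma~\ref{lem:label} applies with $k=1$, and shows that $\gamma$ encircles $x$. Since the arches avoid $B_M(x)$, we also have
\begin{equation}\label{eq:loop}
\gamma\cap B_{K+3s+1}(x)=\emptyset,\qquad \gamma\subset W\cup W'\cup N_s(\rho).
\end{equation}

At least one of the three components $U,U_1,U_2$ is different from both $W$ and $W'$. Call it $Z$. We define a path $u$ starting at $x$ as follows.
\begin{itemize}
\item If $Z=U$, let $u$ be the normal from $z$, traversed backwards.
\item If $Z=U_i$, let $u$ follow $\rho$ for at most $K$ steps, climb a normal of length $2s+1$ to a vertex of $V_i$, and continue inside $V_i$ until its distance from $x$ is at least $D$.
\end{itemize}
In both cases $u$ ends at distance at least $D$ from $x$. Each vertex $v$ of $u$ either lies in $B_{K+2s+1}(x)$, or lies in $Z$ and has $h(v)>2s$. In the latter case $B_s(v)$ is connected and avoids $N_s(\rho)$, so it is contained in $Z$. By \eqref{eq:loop}, the ball $B_s(v)$ avoids $\gamma$ in both cases. The escape lemma now gives $\alpha_x(\gamma)=1$, a contradiction.
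\end{proof}

\begin{proposition}\label{prop:plane}
If $Y$ admits a winding system, then $X$ is quasi-isometric to the Euclidean or hyperbolic plane.
\end{proposition}

\begin{proof}
We check the hypothesis of Theorem~\ref{thm:macmanus} with $\sigma=s$, which does not depend on $\rho$. By Lemma~\ref{lem:third}, every $s$-component other than $U_1$ and $U_2$ lies in $N_D(\rho)$, and so is narrow.

Apply Lemma~\ref{lem:sides} with any $r\geq D$. The two $s$-components it provides contain vertices with $h>r$, so they are $U_1$ and $U_2$. Hence $h$ is unbounded on each $U_i$.

Suppose that $\psi\colon U_i\to\R$ is a quasi-isometric embedding. Choose vertices $v_t\in V_i$ with $\dist(v_t,\rho(t))$ bounded. Then $t\mapsto\psi(v_t)$ is a quasi-isometric embedding of $\Z$ in $\R$, and so is coarsely surjective. Every vertex of $U_i$ is therefore a bounded distance from some $v_t$, contradicting the unboundedness of $h$. Thus $U_1$ and $U_2$ are wide.
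\end{proof}

\section{Translates of a connection}\label{sec:translates}

In this section, a group $G$ acts freely and cocompactly on $Y$, and $o$ is a fixed vertex. The \emph{translate} $g\alpha$ of a connection $\alpha$ is given by $(g\alpha)(e)=\alpha(g^{-1}e)$. We use the following terms.
\begin{itemize}
\item $\alpha$ is \emph{almost flat} if it is flat on some $Y_i$.
\item $\alpha$ is \emph{essential} if every $Y_i$ contains a loop with non-trivial holonomy.
\item $\alpha$ is \emph{full} if, for every $i$, each element of its group of values is the holonomy of a loop in $Y_i$ at the base point.
\item $\beta$ \emph{determines} $\alpha$ if there is $i$ such that $\beta(\gamma)=1$ implies $\alpha(\gamma)=1$ for all loops $\gamma$ in $Y_i$.
\end{itemize}
Fullness does not depend on the base points, since moving one conjugates the holonomy group. A group $Q$ is a quotient at infinity exactly when there is a full, almost flat connection with values in $Q$. A tuple of connections is regarded as a connection with values in the product group.

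\begin{lemma}\label{lem:invariant}
Let $\beta$ be an essential, almost flat connection which determines each of its translates. Then $G$ is a virtual surface group.
\end{lemma}

\begin{proof}
There is $m$ such that for every vertex $x$ we may choose $g_x\in G$ with $\dist(g_xo,x)\leq m$. Put $\alpha_x=g_x\beta$. As $x,y$ range over adjacent vertices, the elements $g_x^{-1}g_y$ lie in a finite set $T$. Choose $s_0\geq1$ such that $\beta$ is flat outside $B_{s_0}(o)$, and such that $\beta(\gamma)=1$ implies $(g\beta)(\gamma)=1$ for all $g\in T$ and all loops $\gamma$ outside that ball.

Then (W1) and (W2) hold with $s=s_0+m$. For (W3), take a loop outside $B_{R+m}(o)$ with non-trivial $\beta$-holonomy and translate it by $g_x$. The conclusion follows from Proposition~\ref{prop:plane}.
\end{proof}

The next argument is modelled on Hall's lemma on subdirect products of simple groups \cite{Hall}.

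\begin{lemma}\label{lem:powers}
Suppose that $G$ is not a virtual surface group. If a simple group $S$ is a quotient at infinity, then so is $S^k$ for every $k$.
\end{lemma}

\begin{proof}
Let $\alpha$ be full and almost flat, with values in $S$. Suppose inductively that some $k$-tuple $\beta$ of translates of $\alpha$ is full. If $\beta$ determined every translate of $\alpha$, it would determine each of its own translates, contrary to Lemma~\ref{lem:invariant}. So choose $g$ such that $\beta$ does not determine $g\alpha$.

Let $H\leq S^k\times S$ be the holonomy group of $(\beta,g\alpha)$ on some $Y_i$. It projects onto both factors. Hence $H\cap(1\times S)$ is normal in $1\times S$, and it is non-trivial by the choice of $g$. Since $S$ is simple, $H$ contains $1\times S$, and so $H=S^k\times S$. Thus $(\beta,g\alpha)$ is full.
\end{proof}

We now let $F$ be $\Q$ or $\F_p$, viewed as an additive group. An $F$-valued connection is then a $1$-cochain. We call $F$-valued connections \emph{independent} if every non-trivial linear combination of them is essential.

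The next proposition lifts independent classes through a central series, in the manner of Stallings \cite{Stallings} and Dwyer \cite{Dwyer}. The obstructions vanish because the classes can be taken to have their curvature in distant balls.

\begin{proposition}\label{prop:unipotent}
Suppose that $Y$ is $2$-connected, that $G$ is not a virtual surface group, and that there is an essential, almost flat, $F$-valued connection $b$. Then for every $n$ there is an almost flat connection with values in $\UT_{n+1}(F)$ whose $n$ superdiagonal entries are independent.
\end{proposition}

\begin{proof}
Choose a sequence of quotient maps
$$
\UT_{n+1}(F)=Q_m\to Q_{m-1}\to\cdots\to Q_0=F^n
$$
whose composite records the superdiagonal, such that each kernel is central and isomorphic to $F$. Let $A_l\cong F$ be the group of elementary matrices in position $(l,l+1)$. It embeds in every $Q_j$, compatibly with these maps. Choose $r$ such that $b$ is flat on $Y\setminus B_r(o)$, and put $R_m=r+1$ and $R_{j-1}=R_j^*$.

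\smallskip
\textbf{Step 1: distant independent translates.} Consider the span of the translates of $b$, modulo inessential connections. If it had a finite basis of translates, then the tuple formed by this basis would determine each of its own translates, contrary to Lemma~\ref{lem:invariant}. So the span is infinite-dimensional. Only finitely many $g$ send $o$ into a given ball. We may therefore choose $g_1,\dots,g_n$ one at a time so that the connections $b_l=g_lb$ are independent and the vertices $x_l=g_lo$ are pairwise more than $2R_0^*$ apart.

Call a connection with values in $Q_j$ \emph{standard} if it is flat on $Y\setminus\bigcup_lB_r(x_l)$ and, for each $l$, it agrees on the edges of $B_{R_j}(x_l)$ with $b_l$, viewed as taking values in $A_l$.

\smallskip
\textbf{Step 2: a standard connection with values in $Q_0$.} For $l\neq i$, the cochain $b_i$ is flat on $B_{R_0^*}(x_l)$, and so has a potential on $B_{R_0}(x_l)$. Let $\varphi_i$ equal these potentials on these balls, and be zero elsewhere. Then $\alpha_0=(b_i-\delta\varphi_i)_{i=1}^n$ is standard. Its coordinates are independent, since coboundaries have trivial holonomy.

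\smallskip
\textbf{Step 3: lifting.} Suppose that $\alpha_{j-1}$ is standard, with values in $Q_{j-1}$. Lift it to a connection $\tilde\alpha$ with values in $Q_j$ which agrees with $b_l$ on each $B_{R_{j-1}}(x_l)$. Identify the kernel of $Q_j\to Q_{j-1}$ with $F$.

Define $\kappa(\tau)=\tilde\alpha(\partial\tau)\in F$ for each oriented triangle $\tau$ which avoids all of the balls $B_r(x_l)$, and $\kappa(\tau)=0$ for the other triangles. Since the kernel is central, $\kappa$ is a well-defined $2$-cochain. It vanishes on each $B_{R_{j-1}}(x_l)$.

We claim that $\kappa$ is a cocycle. A tetrahedron meeting $B_r(x_l)$ lies in $B_{r+1}(x_l)$, where $\kappa$ vanishes. For any other tetrahedron $v_0v_1v_2v_3$, computing the holonomy of the path $v_0,v_1,v_2,v_3$ in two ways gives
$$
\kappa(v_0v_1v_2)+\kappa(v_0v_2v_3)=\kappa(v_1v_2v_3)+\kappa(v_0v_1v_3).
$$
This proves the claim.

As $Y$ is $2$-connected, $\kappa=\delta u$ for some $F$-valued $1$-cochain $u$. This cochain is flat on $B_{R_j^*}(x_l)$, and so has a potential on $B_{R_j}(x_l)$. After subtracting a coboundary, we may assume that $u$ vanishes on each of these disjoint balls. Multiplying $\tilde\alpha$ by the inverse of the central connection $u$ gives a standard lift $\alpha_j$ of $\alpha_{j-1}$.

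The connection $\alpha_m$ has the required properties.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $Y$ is pro-monomorphic but not simply connected at infinity. Choose $i$ as in Definition~\ref{def:infinity}(3), and large enough that every $\Gamma_{ij}$ is non-trivial. Choose $r$ such that every ball $B_r(x)$ contains the image of $C_i$ under some automorphism. Then the following hold for every vertex $x$.
\begin{enumerate}
\item There is $s>r$ such that every loop outside $B_s(x)$ which is null-homotopic in $Y\setminus B_r(x)$ is null-homotopic in $Y\setminus B_{r+1}(x)$.
\item For every $R\geq r$ there is $L$ such that some loop in $B_L(x)\setminus B_R(x)$ is not null-homotopic in $Y\setminus B_r(x)$.
\end{enumerate}
These statements are invariant under automorphisms, so $s$ and $L$ may be chosen independently of $x$.

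Let $\alpha_x$ be a connection such that a loop in $Y\setminus B_r(x)$ has trivial holonomy exactly when it is null-homotopic there. It may be taken with values in the product of the fundamental groups of the components of $Y\setminus B_r(x)$. Condition (W1) is immediate, and (W3) is (2). If $y$ is adjacent to $x$, then $Y\setminus B_{r+1}(x)\subset Y\setminus B_r(y)$. So (1) gives one implication of (W2), and the other follows by symmetry. Proposition~\ref{prop:plane} completes the proof.
\end{proof}

In the remaining proofs, $Y$ is the universal cover of a finite simplicial complex with fundamental group $G$. When $G$ has type $F_3$, we take $Y$ to be $2$-connected.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $G$ is solvable at infinity, with bound $d$, and is neither simply connected at infinity nor a virtual surface group. Write $H_i=H_1(Y_i;\Z)$. These groups are finitely generated by Lemma~\ref{lem:normal}.

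Suppose first that for every $i$ some map $H_j\to H_i$ is zero, so that $\Gamma_{ij}$ lies in the commutator subgroup of $\pi_1(Y_i)$. Given $i$, choose $j$ such that $\Gamma_{ij}$ has derived length at most $d$. Iterating the assumption $d$ times, we find $k$ such that $\Gamma_{jk}$ lies in the $d$th derived subgroup of $\pi_1(Y_j)$. Then $\Gamma_{ik}$ is trivial. Thus $G$ is simply connected at infinity, a contradiction.

Hence there is $i$ such that the image $I_j$ of $H_j$ in $H_i$ is non-zero for every $j\geq i$. If every $I_j$ has positive rank, then the subspaces $I_j\otimes\Q$ stabilise at a non-zero subspace. Some homomorphism $H_i\to\Q$ is then non-zero on every $I_j$. Otherwise the $I_j$ stabilise at a non-zero finite group $I$. For large $j$ and a suitable prime $p$, a composite of surjections $H_j\to I\to\F_p$ is then non-zero on the image of every later $H_k$. In both cases we obtain an essential, almost flat connection with values in a field $F\in\{\Q,\F_p\}$.

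Apply Proposition~\ref{prop:unipotent} with $n=2^d$. The resulting connection is flat on some $Y_i$, so its holonomy group $H\leq\UT_{n+1}(F)$ on some $Y_j$ has derived length at most $d$. On the other hand, the superdiagonals of the elements of $H$ form a subgroup of $F^n$ which spans it, by independence. Since $F$ is a prime field, this subgroup contains a non-zero multiple of each standard basis vector.

Say that a matrix has \emph{type $(l,q)$} if its first $q-1$ superdiagonals vanish and the only non-zero entry of its $q$th superdiagonal is in position $(l,l+q)$. We have shown that $H$ contains matrices of type $(l,1)$ for all $1\leq l\leq n$. The commutator of matrices of types $(l,q)$ and $(l+q,q)$ has type $(l,2q)$. By induction, the $d$th derived subgroup of $H$ contains a matrix of type $(1,2^d)$. This matrix is not the identity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
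(1) Choose $i$ such that every $\Gamma_{ij}$ is non-trivial, and choose $j$ such that $\Gamma_{ik}=\Gamma_{ij}$ for all $k\geq j$. The group $\Gamma_{ij}$ is a quotient of $\pi_1(Y_j)$, so it is the normal closure of a finite subset by Lemma~\ref{lem:normal}. By Zorn's lemma it has a simple quotient $S$. The composite $\pi_1(Y_j)\to\Gamma_{ij}\to S$ maps every $\Gamma_{jk}$ onto $S$. Now apply Lemma~\ref{lem:powers}.

(2) Since $Y$ is $2$-connected, $H^2(G;\F_pG)=H^2_c(Y;\F_p)$. Let $e$ be a finitely supported cocycle representing a non-zero class, and write $e=\delta b$ with $b$ an arbitrary $1$-cochain. Then $b$ is almost flat. If it were inessential, it would have a potential $\varphi$ on some $Y_i$. Extending $\varphi$ by zero, the cochain $b-\delta\varphi$ would be finitely supported with coboundary $e$, a contradiction.

Proposition~\ref{prop:unipotent} now gives an almost flat connection with values in $\UT_{n+1}(\F_p)$ whose holonomy group on every $Y_i$ maps onto the superdiagonal $\F_p^n$. The kernel of this map is the Frattini subgroup of $\UT_{n+1}(\F_p)$, so the connection is full.
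\end{proof}

\section{Closing remarks}

Both parts of Theorem~\ref{thm:C} describe familiar behaviour. For the product of $\Z$ with a non-abelian free group, the groups at infinity are free of growing rank. For the reflection groups of Davis \cite{Davis}, they are free products of more and more copies of one perfect group.

Our lifting argument starts from an abelian class, so it says nothing about groups of the second kind. There we obtain direct powers of a simple group, whereas the examples have free products.

\begin{question}
Let $G$ be a one-ended, finitely presented group which is neither simply connected at infinity nor a virtual surface group. Is there $i$ such that every $\Gamma_{ij}$ contains a non-abelian free subgroup?
\end{question}

A positive answer would be a Tits alternative at infinity, and would contain Theorem~\ref{thm:B}. As a first step, it would be interesting to know whether the hypothesis of type $F_3$ can be dropped from that theorem. It was used only to solve the equation $\kappa=\delta u$ in the proof of Proposition~\ref{prop:unipotent}.

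\end{document}
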